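\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\Real}{\mathcal{R}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}
\parskip=4pt

\title[Blocks in the Pad\'e table]{The inverse problem for blocks in the Pad\'e table}
\author{Claude}
\date{Autonomous unpublished manuscript}

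\begin{abstract}
Equal entries in the Pad\'e table of a power series fill square blocks, so each series determines a tiling of a quadrant by squares. We consider the problem of deciding which tilings arise, and show that it is universal. From any system of polynomial equations with integer coefficients we construct a tiling that occurs over a field of characteristic zero exactly when the system has a solution in that field. Only finitely many of its tiles are larger than a single cell, and only one has side greater than three. It follows that recognizing block patterns is polynomial-time equivalent to deciding solvability of polynomial systems, that the answer depends on the coefficient field, and that the series with a given pattern form spaces with arbitrary singularities. We also show that the first $N$ antidiagonals of the table admit $\exp(\Theta(N\log N))$ patterns, while tilings provide $\exp(\Theta(N^2))$ candidates.
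\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the arrangement of repeated entries in the Pad\'e table of a power series. These entries form square blocks, and the inverse problem asks which tilings by squares can be obtained. Our main result shows that this problem is equivalent to the solvability problem for general systems of polynomial equations, both geometrically and computationally. We deduce several consequences, and we determine the order of growth of the logarithm of the number of patterns.

Let $K$ be a field of characteristic zero and let $f=\sum_{k\ge0}c_kz^k\in K[[z]]$ with $c_0\neq0$. For $m,n\geq 0$ there are polynomials $p$ and $q\neq0$ with
\[
\deg p\le m,\qquad \deg q\le n,\qquad qf-p=O(z^{m+n+1}).
\]
The quotient $p/q$ depends only on $f$, $m$ and $n$, and is the entry in position $(m,n)$ of the \emph{Pad\'e table} of $f$. Pad\'e~\cite{Pade} proved that the positions occupied by any one rational function form a square. Thus $f$ defines a tiling $\ct$ of $\Z_{\ge0}^2$, and we say that $f$ \emph{realizes} $\ct$. Knowing $\ct$ is the same as knowing which of the Toeplitz determinants
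\begin{equation}\label{eqn.C}
C_f(m,n):=\det\,(c_{m+i-j})_{1\le i,j\le n}
\end{equation}
are zero. Here $c_k=0$ for $k<0$.

As far as we know, the question of which tilings occur goes back to Trefethen's comparison of the block structures of the Pad\'e, Walsh and Carath\'eodory--Fej\'er tables~\cite{Trefethen}. A single antidiagonal of the Pad\'e table is well understood. Its determinants are the corner minors of a triangular Toeplitz matrix. Over $\C$ any subset of them can be made to vanish, and the resulting strata are those that appear in Peterson's description of the quantum cohomology of partial flag varieties; see Rietsch~\cite{Rietsch}. Different antidiagonals are not independent, however. The determinants surrounding a block satisfy identities, presented by Lunnon~\cite{Lunnon} in the language of number walls, and it is elementary that some tilings do not occur (Example~\ref{ex.small}). Number walls and their zero patterns have more recently been used in Diophantine approximation over finite fields by Adiceam, Nesharim and Lunnon~\cite{ALN} and by Robertson~\cite{Robertson}. We know of no earlier characterization of the patterns that occur, nor of any result on the difficulty of recognizing them.

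Call a tiling \emph{finitary} if its tiles are finite and all but finitely many are single cells. Such a tiling $\ct$ has a \emph{realization space} $\Real(\ct)$. This is a scheme of finite type over $\Q$ whose $K$-points are the initial segments, of a suitable fixed length, of the series with $c_0=1$ that realize $\ct$. The definition is in Section~\ref{sec.realization}. The following is Theorem~\ref{thm.universal} below.

\begin{THM}\label{THM.1}
Let $X$ be the affine scheme over $\Q$ defined by a finite system of polynomial equations with integer coefficients. One can construct in polynomial time a finitary tiling $\ct$ with these properties.
\begin{enumerate}
\item All tiles of $\ct$ except one have side at most $3$.
\item For some $s$, the space $\Real(\ct)$ is isomorphic to an open subscheme of $X\times\A^s$ that meets every fiber of the projection to $X$.
\end{enumerate}
In particular, $\ct$ is realized over a field $K$ of characteristic zero if and only if $X(K)\ne\emptyset$.
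\end{THM}

For example, the equation $x^2+1=0$ gives a block pattern of a complex series that no real series has. The equation $x^2-2=0$ gives a pattern that occurs over $\R$ but not over $\Q$. Theorem~\ref{THM.1} also determines the complexity of the inverse problem. The problem is NP-hard over every $K$, complete for the existential theory of the reals over $\R$, and equivalent to Hilbert's tenth problem for $\Q$ over $\Q$ (Corollary~\ref{cor.complexity}).

Theorem~\ref{THM.1} is an analogue of Mn\"ev's universality theorem for configurations of points and lines~\cite{Mnev}. Its corollaries are modeled on the consequences drawn in that setting by Sturmfels~\cite{Sturmfels}, Shor~\cite{Shor} and Vakil~\cite{Vakil}, and we use the classical von Staudt constructions on which those works rest. The new step is to embed a configuration in one power series. We encode incidences by vanishing coefficients of $f$ and $1/f$. Since a tiling prescribes the status of \emph{every} determinant~\eqref{eqn.C}, we must also prevent any other determinant from vanishing on some configurations. For this we place free coefficients in two residue classes modulo $5$. They control the large determinants without entering the incidence equations.

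Our second result shows that realizable patterns are rare. Let $p_K(N)$ be the number of zero patterns of the determinants $C_f(m,n)$ with $m+n-1\le N$, as $f$ varies. Let $t(N)$ be the number of patterns that arbitrary tilings by squares prescribe for these determinants. The next statement is proved in Section~\ref{sec.count}.

\begin{THM}\label{THM.2}
For every field $K$ of characteristic zero,
\[
\left(\tfrac12-o(1)\right)N\log N\;\le\;\log p_K(N)\;\le\;(2+o(1))\,N\log N .
\]
In contrast, $N^2/8\le\log_2t(N)\le N(N+1)/2$, and the lower bound already holds for tilings by squares of side at most $2$.
\end{THM}

Our results concern the Pad\'e table only. They do not decide the corresponding questions for the Walsh and Carath\'eodory--Fej\'er tables, whose entries are not determined by finitely many coefficients.

Section~\ref{sec.prelim} recalls the block theorem and defines realization spaces. Section~\ref{sec.series} computes the full zero pattern of the series used in our construction. In Section~\ref{sec.universal} we encode matrix products by tilings and prove Theorem~\ref{THM.1}. Section~\ref{sec.app} contains the applications, and Section~\ref{sec.count} proves Theorem~\ref{THM.2}.

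\section{Preliminaries}\label{sec.prelim}

All fields have characteristic zero, and all schemes are over $\Q$. For integers $a\le b$ we write $[a,b]=\{a,a+1,\ldots,b\}$.

\subsection{Tilings and Toeplitz determinants}

A \emph{cell} is an element of $\Z_{\ge0}^2$. A \emph{square} of side $k+1$ is a set $[\mu,\mu+k]\times[\nu,\nu+k]$, where $k=\infty$ is allowed. Its \emph{core} consists of those of its cells $(m,n)$ with $m>\mu$ and $n>\nu$. A \emph{tiling} $\ct$ is a partition of $\Z_{\ge0}^2$ into squares, and $Z(\ct)$ denotes the union of their cores.

If $(m,n)$ lies in a core, then $(m-1,n)$ and $(m,n-1)$ lie in the same tile. The nonempty cores are therefore the connected components of $Z(\ct)$ for horizontal and vertical adjacency. Hence $Z(\ct)$ determines $\ct$, and $\ct$ is finitary if and only if $Z(\ct)$ is finite.

For a series $f$ with $c_0\ne0$ we have $C_f(m,0)=1$, $C_f(0,n)=c_0^n$ and $C_f(m,1)=c_m$. Set
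\[
Z(f):=\{(m,n)\mid m,n\ge1,\ C_f(m,n)=0\}.
\]
We need two classical facts. The first is the block theorem; see~\cite[\S3]{Gragg} or~\cite[Ch.~1]{BGM}.

\begin{fact}\label{fact.block}
The sets of cells on which the Pad\'e table of $f$ takes a given value form a tiling $\ct$, and $Z(\ct)=Z(f)$.
\end{fact}

So $f$ realizes $\ct$ if and only if $Z(f)=Z(\ct)$. Multiplying $f$ by a nonzero constant does not change $Z(f)$. The second fact is Hadamard's formula~\cite[Ch.~1]{BGM}, which is also the equality of the two Jacobi--Trudi determinants for a rectangular Schur function.

\begin{fact}\label{fact.dual}
If $c_0=1$, then $C_f(m,n)=(-1)^{mn}C_{1/f}(n,m)$ as polynomials in $c_1,c_2,\ldots$.
\end{fact}

\begin{example}\label{ex.small}
Let $c_0=1$. Then
\[
C_f(1,1)=c_1,\qquad C_f(3,1)=c_3,\qquad C_f(1,3)=c_1^3-2c_1c_2+c_3.
\]
If the first two vanish, so does the third. The tiling whose only nontrivial tiles are $[0,1]\times[0,1]$ and $[2,3]\times[0,1]$ is therefore not realized.
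\end{example}

\subsection{Realization spaces}\label{sec.realization}

The \emph{level} of a cell $(m,n)$ with $m,n\ge1$ is $\ell=m+n-1$. The determinant $C_f(m,n)$ involves only $c_0,\ldots,c_\ell$, and $c_\ell$ occurs only in the lower left corner of the matrix. Thus
\begin{equation}\label{eqn.linear}
C_f(m,n)=\pm\, C_f(m-1,n-1)\,c_\ell+(\text{a polynomial in }c_0,\ldots,c_{\ell-1}).
\end{equation}

\begin{definition}
Let $\ct$ be finitary. Let $N-2$ be the largest level of a cell of $Z(\ct)$, with $N=2$ if $Z(\ct)$ is empty. Put $c_0=1$. The \emph{realization space} $\Real(\ct)$ is the locally closed subscheme of $\A^N=\operatorname{Spec}\Q[c_1,\ldots,c_N]$ on which $C_f(m,n)=0$ for $(m,n)\in Z(\ct)$, and $C_f(m,n)\neq0$ for all other cells of level at most $N$.
\end{definition}

The infinitely many remaining conditions impose no further restriction.

\begin{lemma}\label{lemma.extend}
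The $K$-points of $\Real(\ct)$ are exactly the initial segments $(c_1,\ldots,c_N)$ of the series $f\in1+zK[[z]]$ that realize $\ct$. If $K\subseteq\C$, each $K$-point extends to such a series that is an entire function.
\end{lemma}

\begin{proof}
An initial segment of a realization lies in $\Real(\ct)$ by Fact~\ref{fact.block}. Conversely, start with a $K$-point and choose $c_\ell$ for $\ell>N$ in turn, so that no determinant of level $\ell$ vanishes. The cofactor in~\eqref{eqn.linear} either equals $1$ or has level $\ell-2>N-2$, so it is nonzero by hypothesis or by induction. Each cell of level $\ell$ therefore excludes one value of $c_\ell$. We may choose any other value, for instance a rational number of absolute value less than $1/\ell!$.
\end{proof}

\section{Series with a computable zero pattern}\label{sec.series}

In this section we find $Z(f)$ for a family of series with many adjustable coefficients. We first describe the effect of a large block at the origin.

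\begin{lemma}\label{lemma.mirror}
Let $D\ge1$, let $f=1+z^Dh$, and put $h^*:=h/(1+z^Dh)$. Suppose $m\ge n\ge1$.
\begin{enumerate}
\item If $m<D$, then $C_f(m,n)=C_f(n,m)=0$.
\item If $m\ge D$, then $C_f(m,n)=C_h(m-D,n)$ and $C_f(n,m)=\pm\, C_{h^*}(m-D,n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $m\ge n$, every index $k$ in the matrix of $C_f(m,n)$ is positive, so its entries are $c_k=h_{k-D}$. If $m<D$ the first row is zero. Otherwise the matrix is that of $C_h(m-D,n)$. For $C_f(n,m)$, apply the same argument to $1/f=1-z^Dh^*$ and use Fact~\ref{fact.dual}.
\end{proof}

From $h^*=h-z^Dh^2+z^{2D}h^3-\cdots$ we see that $h_k^*-h_k$ is a polynomial in $h_0,\ldots,h_{k-D}$. More precisely,
\begin{equation}\label{eqn.star}
h^*_k=h_k\quad\text{and}\quad h^*_{D+k}=h_{D+k}-(h^2)_k\qquad\text{for }0\le k<D .
\end{equation}
The two halves of the table thus begin as mirror images, and their later difference detects the coefficients of $h^2$.

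From now on, congruences are modulo $5$ unless another modulus is given. Let $\Phi\subseteq\Z_{\ge0}$. We say that a series $h$ over an extension of $K$ is \emph{$\Phi$-generic} if the coefficients $h_k$ with $k\in\Phi$ are algebraically independent over $K$ and all other coefficients lie in $K$.

\begin{lemma}\label{lemma.nonzero}
Suppose that $\Phi$ contains every $k\ge0$ with $k\equiv0$ or $k\equiv 2$, and that $h$ is $\Phi$-generic. If $(m,n)\in Z(h)$, then $m\notin\Phi$ and one of the following holds:
\begin{enumerate}
\item $n=1$;
\item $n=2$, and $m\equiv3$ or $m\equiv4$;
\item $n=3$, $m\equiv1$ and $m+2\notin\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $C_h(m,n)$ as a polynomial in the independent coefficients. Its homogeneous part of degree $n$ is the determinant obtained by replacing $h_k$ with $0$ for all $k\notin\Phi$. To prove $C_h(m,n)\ne0$, it is therefore enough to find one sequence supported in $\Phi$ for which this determinant is nonzero. In each sequence below, the terms not mentioned are $0$.

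If $m\in\Phi$, take $h_m=1$. This gives the identity matrix.

Next, let $J$ be a finite set of integers greater than $1$. Take $h_{m-1}=1$ and $h_{m-1+j}=-1$ for $j\in J$. The determinant is then $C_u(1,n)$, where $u=1-\sum_{j\in J}z^j$. By Fact~\ref{fact.dual} it equals, up to sign, the coefficient of $z^n$ in $1/u$. This is the number of compositions of $n$ with parts in $J$.

Suppose $m\equiv1$. The choice $J=\{2,5\}$ uses the indices $m-1,m+1,m+4\in\Phi$ and covers every $n\notin\{1,3\}$. If $m+2\in\Phi$, then $J=\{3\}$ covers $n=3$.

Suppose $m\equiv3$, so that $m-3,m-1,m+2,m+4\in\Phi$. The choice $J=\{3,5\}$ covers every $n\notin\{1,2,4,7\}$. For $n=7$, take $h_{m-3}=h_{m+4}=1$, which gives a permutation matrix. For $n=4$, take $h_{m-3}=h_{m-1}=h_{m+2}=1$, which gives the invertible matrix
\[
\begin{bmatrix}0&1&0&1\\0&0&1&0\\1&0&0&1\\0&1&0&0\end{bmatrix}.
\]

Finally, if $m\equiv4$, then $m+3,m+1,m-2,m-4\in\Phi$. Reflecting the sequences of the previous paragraph about the index $m$ transposes the matrices. This again covers every $n\ge3$.
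\end{proof}

Now fix a positive multiple $D$ of $5$ and two sets
\begin{equation}\label{eqn.ST}
S\subseteq\{e\in[0,D-1]\mid e\equiv3\},\qquad T\subseteq\{t\in[D,2D-1]\mid t\equiv1\}.
\end{equation}
Define
\begin{align*}
\Phi&:=\{k\in[0,D-1]\mid k\equiv0\text{ or }k\equiv2\}\cup\{k\ge D\mid k\notin T\},\\
\Omega&:=[0,D-1]\setminus(\Phi\cup S).
\end{align*}
The four sets $\Phi$, $\Omega$, $S$, $T$ partition $\Z_{\ge0}$. In Section~\ref{sec.universal}, the coefficients indexed by $\Phi$ will be free and those indexed by $\Omega$ will vanish. The set $S$ will carry the unknowns, and $T$ will carry the conditions on them. Put
\[
Z_0:=\{(k,1)\mid k\in\Omega\}\;\cup\bigcup_{e\in\Omega,\ e\equiv3}\{(e,2),\,(e+1,2),\,(e-2,3)\}.
\]

\begin{prop}\label{prop.pattern}
Let $h$ be a series with $h_k=0$ for all $k\in\Omega$.
\begin{enumerate}
\item The determinants $C_h(m,n)$ with $(m,n)\in Z_0$ vanish identically in the remaining coefficients.
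\item If $h$ is $\Phi$-generic and $h_e\neq0$ for all $e\in S$, then
\[
Z(h)=Z_0\cup\{(t,1)\mid t\in T,\ h_t=0\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We have $C_h(k,1)=h_k$. Let $0\le e<D$ with $e\equiv3$. Then $h_{e-4}=h_{e-2}=h_{e+1}=0$, and expanding the determinants gives
\begin{equation}\label{eqn.small}
C_h(e,2)=h_e^2,\qquad C_h(e+1,2)=-h_eh_{e+2},\qquad C_h(e-2,3)=h_{e-3}^2h_e .
\end{equation}
This proves (1).

For (2), the cells with $n=1$ are as claimed. By Lemma~\ref{lemma.nonzero}, any other cell $(m,n)\in Z(h)$ has $m\notin\Phi$ and falls under case (2) or (3) of that lemma. We cannot have $m\in T$, since then $m\equiv1$ and $m+2\in\Phi$. So $m<D$, and the cell is one of those in~\eqref{eqn.small}. As $e+2$ and $e-3$ lie in $\Phi$, each of these determinants vanishes exactly when $h_e=0$, that is, when $e\in\Omega$.
\end{proof}

\begin{example}
Let $D=10$, $S=\{3\}$ and $T=\emptyset$, so that $\Omega=\{1,4,6,8,9\}$. Proposition~\ref{prop.pattern} applies to
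\[
h=h_0+h_2z^2+xz^3+h_5z^5+h_7z^7+\sum_{k\ge10}h_kz^k
\]
with the $h_k$ independent. For every $x\in K\setminus\{0\}$ the nontrivial blocks of $h$ are
\[
[0,1]\times[0,1],\quad[3,4]\times[0,1],\quad[5,6]\times[0,1],\quad[5,6]\times[2,3],\quad[7,9]\times[0,2].
\]
No nonzero value of $x$ is exceptional, and this is the property we need below.
\end{example}

\section{Universality of realization spaces}\label{sec.universal}

We prove Theorem~\ref{THM.1} in two steps. We first express conditions on a product of two matrices by a tiling, and then express polynomial equations by such conditions.

\subsection{Matrix products}

A \emph{product pattern} $\Pi$ consists of positive integers $a,r,b$ and two disjoint subsets $I_0,I_1$ of $[0,a-1]\times[0,b-1]$. Let $Y(\Pi)$ be the scheme of pairs $(A,B)$, where $A$ is an $a\times r$ matrix and $B$ is an $r\times b$ matrix, such that all entries of $A$ and $B$ are nonzero and
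\begin{equation}\label{eqn.Y}
(AB)_{ik}=0\ \text{ for }(i,k)\in I_0,\qquad (AB)_{ik}\neq0\ \text{ for }(i,k)\in I_1 .
\end{equation}
Rows and columns are numbered from $0$.

Set $D:=30rab$. For $0\le i<a$, $0\le j<r$ and $0\le k<b$, define
\begin{align*}
\alpha(i,j)&:=3+5(2ri+j),\\
\beta(j,k)&:=3+5(4rab+2rak-j),\\
\delta(i,k)&:=6+5(4rab+2rak+2ri).
\end{align*}
These numbers are pairwise distinct and lie in $[0,D-1]$. Let $S$ be the set of all $\alpha(i,j)$ and $\beta(j,k)$, and let
\[
T:=\{D+\delta(i,k)\mid(i,k)\in I_0\cup I_1\},\qquad T_0:=\{D+\delta(i,k)\mid(i,k)\in I_0\}.
\]
Then~\eqref{eqn.ST} holds, so $\Phi$, $\Omega$ and $Z_0$ are defined.

\begin{lemma}\label{lemma.square}
Suppose that the coefficients of $h$ indexed by $\Omega$ vanish. Put $A_{ij}=h_{\alpha(i,j)}$ and $B_{jk}=h_{\beta(j,k)}$. Then $(h^2)_{\delta(i,k)}=2(AB)_{ik}$ for all $i$ and $k$.
\end{lemma}

\begin{proof}
Since $\delta(i,k)\equiv1$, two indices with this sum have residues $\{0,1\}$, $\{2,4\}$ or $\{3,3\}$. Below $D$, all indices of residue $1$ or $4$ belong to $\Omega$. Hence only pairs of elements of $S$ contribute.

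A sum of two values of $\alpha$ is less than $6+20rab$, and so is less than $\delta(i,k)$. A sum of two values of $\beta$ is greater than $6+5(8rab-2r)$, and so is greater than $\delta(i,k)$. Finally, $\alpha(i',j)+\beta(j',k')=\delta(i,k)$ means that
\[
2r(ak'+i')+(j-j')=2r(ak+i).
\]
As $|j-j'|<r$, this holds if and only if $j=j'$, $i'=i$ and $k'=k$.
\end{proof}

We now define a tiling $\ct(\Pi)$. Consider the squares in the following table, where $e$ runs over the elements of $[0,D-1]$ with $e\equiv3$.
\[
\begin{array}{c|c}
\text{index} & \text{squares}\\ \hline
e\in S & [e-3,e-2]\times[0,1],\quad [e,e+1]\times[0,1]\\
e\notin S & [e-3,e-2]\times[0,1],\quad[e-3,e-2]\times[2,3],\quad[e-1,e+1]\times[0,2]\\
t\in T & [t-1,t]\times[0,1]
\end{array}
\]
They are pairwise disjoint, and the cores of those in the first two rows make up $Z_0$. Translate all of them by $(D,0)$. Add the mirror images of the translated squares under $(m,n)\mapsto(n,m)$, omitting the images of those indexed by $T\setminus T_0$. Add the square $[0,D-1]^2$, and fill the rest of the quadrant with single cells. The result is the finitary tiling $\ct(\Pi)$, and
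\begin{equation}\label{eqn.Z}
\begin{split}
Z(\ct(\Pi))={}&[1,D-1]^2\;\cup\;\{(D+m,n),\,(n,D+m)\mid(m,n)\in Z_0\}\\
&\cup\;\{(D+t,1)\mid t\in T\}\;\cup\;\{(1,D+t)\mid t\in T_0\}.
\end{split}
\end{equation}

\begin{theorem}\label{thm.product}
For every product pattern $\Pi$ there is an $s$ such that $\Real(\ct(\Pi))$ is isomorphic to an open subscheme of $Y(\Pi)\times\A^s$ that meets every fiber of the projection to $Y(\Pi)$.
\end{theorem}

\begin{proof}
Write $Z=Z(\ct(\Pi))$. The equations attached to the cells of $Z$ with second coordinate $1$ say that $f=1+z^Dh$ and that $h_k=0$ for $k\in\Omega\cup T$. They define a coordinate subspace $V\subseteq\A^N$. Its coordinates are the entries of $A$ and $B$, named as in Lemma~\ref{lemma.square}, together with the $h_k$ for $k\in\Phi$ and $k\le N-D$. Let $s$ be the number of the latter.

By~\eqref{eqn.star}, the coefficients of $h^*$ indexed by $\Omega$ also vanish on $V$. Lemma~\ref{lemma.mirror} and Proposition~\ref{prop.pattern}(1) then show that the determinants for all cells in the first line of~\eqref{eqn.Z} vanish identically on $V$. For $t=D+\delta(i,k)\in T$, equation~\eqref{eqn.star} and Lemmas~\ref{lemma.mirror} and~\ref{lemma.square} give
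\begin{equation}\label{eqn.test}
h^*_t=-2(AB)_{ik}\qquad\text{and}\qquad C_f(1,D+t)=\pm\,2(AB)_{ik}
\end{equation}
on $V$. So the equations of $\Real(\ct(\Pi))$ define the closed subscheme of $V$ given by $(AB)_{ik}=0$ for $(i,k)\in I_0$.

The cells $(D+e,1)$ for $e\in S$ and $(1,D+t)$ for $t\in T\setminus T_0$ have level at most $N$ and are not in $Z$. Their inequations say that the entries of $A$ and $B$ are nonzero and that $(AB)_{ik}\ne0$ for $(i,k)\in I_1$. All remaining conditions are inequations as well. Hence $\Real(\ct(\Pi))$ is an open subscheme of $Y(\Pi)\times\A^s$.

It remains to show that it meets the fiber over any $(A,B)\in Y(\Pi)(K)$. Let $h$ be the $\Phi$-generic series whose coefficients on $S$ are the entries of $A$ and $B$, and whose coefficients on $\Omega\cup T$ are zero. For $k\notin\Phi$ we have $h^*_k\in K$ by~\eqref{eqn.star} and~\eqref{eqn.test}. For $k\in\Phi$, the difference $h_k^*-h_k$ is a polynomial over $K$ in the independent coefficients of smaller index. This change of variables is triangular and invertible, so $h^*$ is also $\Phi$-generic. Proposition~\ref{prop.pattern}(2) and~\eqref{eqn.test} now give
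\[
Z(h)=Z_0\cup(T\times\{1\}),\qquad Z(h^*)=Z_0\cup(T_0\times\{1\}).
\]
Every cell of these two sets has second coordinate at most $3<D$. Lemma~\ref{lemma.mirror} therefore yields $Z(1+z^Dh)=Z$. In other words, the generic point of the fiber lies in $\Real(\ct(\Pi))$.
\end{proof}

\begin{example}
Let $a=r=b=1$. Then $D=30$, $S=\{3,23\}$ and $\delta(0,0)=26$, so $A=c_{33}$ and $B=c_{53}$. The first line of~\eqref{eqn.Z} forces the coefficient of $z^{86}$ in $1/f$ to equal $2c_{33}c_{53}-c_{86}$. If $I_1=\{(0,0)\}$, the tiling prescribes a zero at $(86,1)$ but not at $(1,86)$, and it is realized over $\Q$. If $I_0=\{(0,0)\}$, it prescribes both zeros and is not realized over any field of characteristic zero.
\end{example}

\subsection{Polynomial equations}

When $r=3$, we may view the rows of $A$ as points of the projective plane and the columns of $B$ as lines. Then~\eqref{eqn.Y} prescribes some incidences and some non-incidences. The next lemma is von Staudt's construction; see~\cite{Mnev,Shor,Sturmfels}. We include a proof, which is short because pairs outside $I_0\cup I_1$ are unconstrained and no general position argument is required. Polynomials are assumed to be given by arithmetic formulas, with integer constants in binary.

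\begin{lemma}\label{lemma.staudt}
Let $X$ be the affine scheme defined by a finite system of polynomial equations with integer coefficients. One can construct in polynomial time a product pattern $\Pi$ with $r=3$ such that $Y(\Pi)$ is isomorphic to an open subscheme of some $X\times\A^{s}$ that meets every fiber over $X$.
\end{lemma}

\begin{proof}
Introduce a variable for each intermediate result in the formulas, building integer constants from $1$ by repeated doubling and addition. This presents the same scheme $X$ by polynomially many equations of the form
\begin{equation}\label{eqn.gate}
v=xu+w,
\end{equation}
where each of $v,x,u,w$ is a variable or one of the constants $0,1$. Subtraction is expressed by solving~\eqref{eqn.gate} for $w$.

Begin with four points $O,P,Q,E$ and six lines, one for each pair of these points. Require each line to contain its two points and to miss the other two. Over any field these conditions force the four points to be in general position. To describe the remaining objects we use coordinates in which
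\[
O=(0,0,1),\qquad P=(1,0,0),\qquad Q=(0,1,0),\qquad E=(1,1,1),
\]
and we write $(x,y)$ for the finite point $(x,y,1)$.

For each variable $x$, add a point that is required to lie on $OP$ and off $PQ$. We call it $(x,0)$. Every further object is a new point required to lie on two earlier lines, or a new line required to contain two earlier points. For the constants, use $(0,0)=O$ and $(1,0)=OP\cap QE$. For each variable or constant $x$, add in order:
\begin{enumerate}
\item the vertical line joining $(x,0)$ to $Q$, and its intersection $(x,x)$ with $OE$;
\item the horizontal line joining $(x,x)$ to $P$, and its intersections $(0,x)$ with $OQ$ and $(1,x)$ with $QE$;
\item the line joining $O$ to $(1,x)$, and its intersection $(1,x,0)$ with $PQ$.
\end{enumerate}
For each equation~\eqref{eqn.gate}, add the intersection $(u,v)$ of the vertical line of $u$ with the horizontal line of $v$, and add the line joining $(0,w)$ to $(1,x,0)$. Require this point to lie on this line. That requirement is exactly~\eqref{eqn.gate}. The points, lines and requirements listed define $\Pi$.

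Let $\widehat Y$ be the scheme of pairs $(A,B)$ that satisfy~\eqref{eqn.Y} and in which no row of $A$ and no column of $B$ vanishes. Consider a point of $\widehat Y$ with values in a $\Q$-algebra. By general position there is a unique $g\in\GL_3$ such that the row of $A$ belonging to $E$ is $(1,1,1)g$, and those belonging to $P,Q,O$ are unit multiples of the three rows of $g$. Replace $(A,B)$ by $(Ag^{-1},gB)$.

In each join or intersection above, the two given objects are distinct for all values of the variables. The cross product of their coordinate vectors therefore vanishes nowhere, and it generates the module of solutions of the two incidence equations. So the new vector is a unit multiple of this cross product. The same applies to the six initial lines. The vector of a variable point is a unit multiple of $(x,0,1)$ for a unique $x$. Recording the variables, the matrix $g$ and the units gives an isomorphism
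\[
\widehat Y\simeq X\times\GL_3\times\mathbb{G}_m^{\,a+b-1}.
\]
The right side is open in $X\times\A^{a+b+8}$. Finally, $Y(\Pi)$ is the open subscheme of $\widehat Y$ on which all entries of $A$ and $B$ are nonzero. Over any point of $X$, this imposes finitely many nonempty open conditions on $g$. Hence $Y(\Pi)$ meets every fiber.
\end{proof}

\begin{theorem}\label{thm.universal}
Let $X$ and $\Pi$ be as in Lemma~\ref{lemma.staudt}. Then $\ct=\ct(\Pi)$ has all the properties stated in Theorem~\ref{THM.1}. Moreover, $\Real(\ct)(K)\to X(K)$ is surjective for every field $K$ of characteristic zero.
\end{theorem}

\begin{proof}
The nontrivial tiles of $\ct$ lie in $[0,3D]^2$, where $D=90ab$, and they are listed explicitly above. So $\ct$ is constructed in polynomial time, even if coordinates are written in unary. The only tile of side greater than $3$ is $[0,D-1]^2$. Property (2) follows by composing Theorem~\ref{thm.product} with Lemma~\ref{lemma.staudt}.

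The fiber of $\Real(\ct)$ over a $K$-point of $X$ is a nonempty open subset of an affine space over $K$. It has a $K$-point because $K$ is infinite. Thus $\Real(\ct)(K)\neq\emptyset$ if and only if $X(K)\ne\emptyset$, and Lemma~\ref{lemma.extend} completes the proof.
\end{proof}

\section{Applications}\label{sec.app}

We begin with the decision problem. Its input is a finitary tiling, given by the list of its nontrivial tiles with coordinates in unary.

\begin{corollary}\label{cor.complexity}
For every field $K$ of characteristic zero, the following problems are equivalent under polynomial-time many-one reductions:
\begin{enumerate}
\item deciding whether a finitary tiling is realized by a series over $K$;
\item deciding whether a system of polynomial equations with integer coefficients has a solution in $K$.
\end{enumerate}
In particular, problem \textup{(1)} is NP-hard. It is complete for the existential theory of the reals when $K=\R$, and equivalent to Hilbert's tenth problem for $\Q$ when $K=\Q$.
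\end{corollary}

\begin{proof}
Theorem~\ref{thm.universal} reduces (2) to (1). Conversely, by Lemma~\ref{lemma.extend}, problem (1) asks for a $K$-point of $\Real(\ct)$. This scheme is defined by $O(N^2)$ determinants of size at most $N$. Each is computed by a division-free arithmetic circuit that can be constructed in polynomial time~\cite{Berkowitz}. Introduce a variable for each gate, and replace each inequation $C\neq0$ by $Cy=1$ with a new variable $y$. This reduces (1) to (2).

Problem (2) is NP-hard, since Boolean variables are modeled by $x(1-x)=0$ and clauses by products of linear factors. For $K=\R$ it is a standard complete problem for the existential theory of the reals.
\end{proof}

The next two corollaries concern the field of definition of a realization and the local geometry of realization spaces.

\begin{corollary}\label{cor.fields}
For every number field $F$ there is a finitary tiling that is realized over a field $K$ of characteristic zero if and only if $F$ embeds in $K$. In particular, some entire function has a block pattern that is not the pattern of any real formal power series.
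\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm.universal} to the minimal polynomial of a primitive element of $F$, with denominators cleared. For the last statement take $F=\Q(\sqrt{-1})$ and use Lemma~\ref{lemma.extend}.
\end{proof}

\begin{corollary}\label{cor.singular}
Up to a smooth factor, every singularity of a scheme of finite type over $\Q$ occurs on the realization space of a finitary tiling. Realization spaces can be nonreduced, and can have any finite number of connected components over $\C$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm.universal} to an affine neighborhood $X$ of the given point. The morphism $\Real(\ct)\to X$ is smooth and surjective, with geometrically irreducible fibers. For the last sentence, use the equations $x^2=0$ and $(x-1)\cdots(x-k)=0$.
\end{proof}

The obstruction in Example~\ref{ex.small} involves three cells. There is no bound on the number of cells needed in general.

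\begin{corollary}\label{cor.nonlocal}
For every $L$ there is a finitary tiling $\ct$ that is not realized over any field of characteristic zero, and that has the following property. For every set $W$ of at most $L$ cells, some $f\in\Q[[z]]$ satisfies $Z(f)\cap W=Z(\ct)\cap W$.
\end{corollary}

\begin{proof}
Choose $r$ with $\binom{r+1}{2}>L$. Let $\Pi$ have $a=b=r+1$, with $I_1$ the diagonal and $I_0$ its complement. A matrix with this zero pattern has rank $r+1$, so $Y(\Pi)$ is empty. By Theorem~\ref{thm.product}, the tiling $\ct=\ct(\Pi)$ is not realized.

For $i<k$, obtain $\Pi_{ik}$ by moving $(i,k)$ and $(k,i)$ from $I_0$ to $I_1$. Changing these two entries of the identity matrix to $1$ gives a matrix of rank $r$ with no zero row or column. Factor it as $AB$ over $\Q$, with inner dimension $r$. Then $(Ag,g^{-1}B)\in Y(\Pi_{ik})$ for general $g\in\GL_r(\Q)$, so $\ct(\Pi_{ik})$ is realized over $\Q$.

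By~\eqref{eqn.Z}, the sets $Z(\ct(\Pi_{ik}))$ and $Z(\ct)$ differ only in the two cells $(1,2D+\delta(i,k))$ and $(1,2D+\delta(k,i))$. These pairs of cells are disjoint as $i<k$ varies, so one pair misses $W$.
\end{proof}

\section{The number of block patterns}\label{sec.count}

Recall that $p_K(N)$ counts the sets $Z(f)\cap\Lambda_N$ and that $t(N)$ counts the sets $Z(\ct)\cap\Lambda_N$, where $\Lambda_N$ is the set of the $N(N+1)/2$ cells of level at most $N$. The lower bound in Theorem~\ref{THM.2} comes from the following construction.

\begin{prop}\label{prop.lower}
If $1\le L\le N/2$, then $p_K(N)\ge L^{N/2-L}$.
\end{prop}

\begin{proof}
For odd integers $1\le s\le\ell$, let $H(s,\ell)$ be the determinant of the Hankel matrix with upper left entry $c_s$ and lower right entry $c_\ell$. Set $H(s,s-2)=1$. Reversing the columns shows that $H(s,\ell)=\pm C_f(m,n)$, where $(m,n)$ is the cell of level $\ell$ with $m-n+1=s$.

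If $H(s,\ell-2)\ne0$, taking a Schur complement gives
\begin{equation}\label{eqn.rho}
H(s,\ell)=H(s,\ell-2)\,(c_\ell-\rho_{s,\ell}).
\end{equation}
Here $\rho_{\ell,\ell}=0$. For $s<\ell$ we have $\rho_{s,\ell}=v^{\mathsf T}G^{-1}v$, where $G$ is the matrix of $H(s,\ell-2)$ and $v$ is the column that borders it. The coefficient $c_{\ell-1}$ does not occur in $G$, and occurs in $v$ only as the last entry.

Given $c_1,\ldots,c_{\ell-1}$, call a set $U$ of odd integers in $[1,\ell]$ \emph{separated at level $\ell$} if $H(s,\ell-2)\ne0$ for all $s\in U$ and the numbers $\rho_{s,\ell}$, $s\in U$, are distinct. The set $\{1\}$ is separated at level $1$.

Suppose that $U$ is separated at level $\ell$. Choose any $c_\ell\in K$ and put
\[
U':=\{s\in U\mid\rho_{s,\ell}\neq c_\ell\}.
\]
We claim that $c_{\ell+1}$ can be chosen so that $U'\cup\{\ell+2\}$ is separated at level $\ell+2$. For $s\in U'$ we have $H(s,\ell)\ne0$ by~\eqref{eqn.rho}. By Cramer's rule, $\rho_{s,\ell+2}$ is a quadratic polynomial in $c_{\ell+1}$ with leading coefficient
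\[
\frac{H(s,\ell-2)}{H(s,\ell)}=\frac{1}{c_\ell-\rho_{s,\ell}} .
\]
These leading coefficients are distinct and nonzero, while $\rho_{\ell+2,\ell+2}=0$. So the polynomials are pairwise distinct, and all but finitely many values of $c_{\ell+1}$ will do.

At the odd levels below $2L-1$, choose $c_\ell$ different from every $\rho_{s,\ell}$ with $s\in U$. The separated set gains one element at each step, so it has $L$ elements at level $2L-1$. At each odd level $\ell$ with $2L-1\le\ell\le N$, select any $s\in U$ and take $c_\ell=\rho_{s,\ell}$. The next separated set is $(U\setminus\{s\})\cup\{\ell+2\}$, which again has $L$ elements. There are at least $L^{N/2-L}$ sequences of selections.

Consider two of these sequences and the first level $\ell$ at which they differ. They have the same set $U$ at that level. By~\eqref{eqn.rho}, the selected element is the only $s\in U$ with $H(s,\ell)=0$. The two resulting series therefore have different zero patterns on $\Lambda_N$.
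\end{proof}

For the upper bound we use a theorem of R\'onyai, Babai and Ganapathy~\cite{RBG}.

\begin{fact}\label{fact.RBG}
Let $g_1,\ldots,g_M\in K[x_1,\ldots,x_N]$ have degrees at most $d_1,\ldots,d_M$. As $x$ ranges over $K^N$, the set $\{i\mid g_i(x)=0\}$ takes at most $\binom{N+d_1+\cdots+d_M}{N}$ values.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{THM.2}]
Taking $L=\lfloor N/\log N\rfloor$ in Proposition~\ref{prop.lower} gives the lower bound on $p_K(N)$. For the upper bound, normalize $c_0=1$. The cells of $\Lambda_N$ give $N(N+1)/2$ polynomials of degree at most $N$ in $c_1,\ldots,c_N$. By Fact~\ref{fact.RBG},
\[
p_K(N)\le\binom{N+N^3}{N}\le\bigl(e\,(N^2+1)\bigr)^N .
\]

Clearly $t(N)\le2^{|\Lambda_N|}$. On the other hand, the squares $[2i,2i+1]\times[2j,2j+1]$ are disjoint. Hence every set of cells with both coordinates odd is of the form $Z(\ct)$ for a tiling by squares of side at most $2$. There are $\binom{\lceil N/2\rceil+1}{2}\ge N^2/8$ such cells in $\Lambda_N$.
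\end{proof}

\begin{remark}
By Theorem~\ref{THM.2}, almost all patterns on $\Lambda_N$ coming from squares of side at most $2$ are unrealizable as $N\to\infty$. The tilings of Theorem~\ref{THM.1} contain one large square. We do not know whether universality persists when the sides of all tiles are bounded by an absolute constant.
\end{remark}

\end{document}
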